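\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tf}{^{\rm tf}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Provably convergent stencil generation\\ with applications to numerical relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give stencil rules with which a code generator produces a convergent solver for any quasilinear, strongly hyperbolic system that is first order in time and second order in space. The rules need no more ghost cells than the usual ones. Convergence is proved for the nonlinear, fully discrete scheme, including upwinding and the projection of algebraic constraints, for smooth solutions on a periodic grid. For the Z4c and CCZ4 formulations it holds for every strongly hyperbolic puncture gauge and every positive dissipation strength, under an explicit Courant condition. We also analyze the standard stencils, whose stability for Z4c was open. They converge for an explicit range of gauge speeds. In another range a resonance makes the second and fourth order schemes weakly unstable, whatever the strength of the Kreiss-Oliger dissipation.
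\end{abstract}

\section{Introduction}

Gravitational wave detections \cite{LIGO} are interpreted with the help of numerical solutions of Einstein's equations. The equations are long, and the solvers are often written by symbolic code generators \cite{Kranc,NRPy}. Peterson, Willcox and M\"osta \cite{PWM} built such a generator for AMReX and applied it to the Z4c \cite{BH} and CCZ4 \cite{CCZ4} formulations. Their evidence for stability and accuracy comes from test problems. A test concerns one solution of one system, whereas a generator is meant to be used on new ones.

The existing theory does not fill this gap. Calabrese, Hinder and Husa \cite{CHH} showed that the standard stencils can turn a well-posed problem that is second order in space into an unstable scheme. They gave stability criteria for constant coefficients, which Chirvasa and Husa \cite{ChH} extended to all orders. For the puncture gauge, stability has been proved after linearizing about flat space and altering the discretization, by Witek, Hilditch and Sperhake \cite{WHS} for BSSN and by Cao and Hilditch \cite{CH} for Z4c. The latter is the closest earlier work. It leaves open the standard stencils, variable coefficients, and the existence of a stable scheme for all strongly hyperbolic gauges. Recent results concern continuum hyperbolicity \cite{Yao} or convergence for radially reduced equations \cite{DR}. We know of no convergence theorem for a nonlinear Z4c or CCZ4 scheme in three dimensions.

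The goal of this paper is to provide one. We prove three things.
\begin{enumerate}
\item If the second difference matches the square of the first difference to a high enough order, the generated solver converges for every strongly hyperbolic system, given enough dissipation and a small enough Courant factor (Theorems \ref{T1} and \ref{T2}). At fourth order this requires changing one stencil of \cite{PWM}.
\item For Z4c and CCZ4 any positive dissipation is enough, in every strongly hyperbolic puncture gauge (Theorem \ref{T3}). The solution need not be close to flat space.
\item The standard stencils converge in several cases, including the gauge wave setup of \cite{PWM} (Theorem \ref{T4}). On Minkowski space, however, the second and fourth order schemes are unstable for every dissipation strength when $3/4<\mu_S\le 9/10$ (Theorem \ref{T5}).
\end{enumerate}

Our tools come from the theory of first order systems. The balance of accuracy against dissipation is due to Kreiss \cite{Kreiss}. The discrete G\aa rding inequality is due to Lax and Nirenberg \cite{LN}, and pseudo-difference symmetrizers were developed in \cite{YN,Vai,Mich}. Nonlinear convergence was deduced from linear stability in \cite{Strang,Tom}. What we add is the treatment of second order systems with upwinding and projection, and the analysis of the discrete Z4 symbol.

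Section 2 reviews the equations and section 3 defines the schemes. Section 4 contains the general theorems, and section 5 applies them to Z4c and CCZ4. Section 6 discusses their limits. The proof of Theorem \ref{T1} is in the appendices. No simulations are reported.

\section{Review of the evolution equations}

We consider systems $\partial_tU=F(U)$ for $U=(u,v)$ on the $2\pi$-periodic three-torus, of the form
\begin{align}
\partial_0u&=\mathsf A^j\partial_ju+\mathsf Bv+f_1(u),\nonumber\\
\partial_0v&=\mathsf C^{ij}\partial_i\partial_ju+\mathsf E^j\partial_jv+f_2(u,\partial u,v),
\qquad \partial_0=\partial_t-\beta^j\partial_j.\label{sys}
\end{align}
The scalars $\beta^j$, the matrices $\mathsf A^j,\mathsf B,\mathsf C^{ij},\mathsf E^j$ and $f_1$ are smooth functions of $u$ on an open set. The function $f_2$ is smooth for such $u$ and all $\partial u,v$.

Z4c with the puncture gauge \cite{BH,CH} has this form, with $u=(\phi,\tilde\gamma_{ij},\alpha,\beta^i)$ and $v=(\hat K,\Theta,\tilde A_{ij},\tilde\Gamma^i)$. Writing $\gamma_{ij}=e^{4\phi}\tilde\gamma_{ij}$, and dots for terms that belong to $f_2$,
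\begin{align}
\partial_0\phi&=-\tfrac16\alpha(\hat K+2\Theta)+\tfrac16\partial_i\beta^i,\nonumber\\
\partial_0\tilde\gamma_{ij}&=-2\alpha\tilde A_{ij}+2\tilde\gamma_{k(i}\partial_{j)}\beta^k-\tfrac23\tilde\gamma_{ij}\partial_k\beta^k,\nonumber\\
\partial_0\alpha&=-\mu_L\alpha^2\hat K,\qquad
\partial_0\beta^i=\mu_S\alpha^2\tilde\Gamma^i-\eta\beta^i,\nonumber\\
\partial_0\hat K&=-\gamma^{ij}\partial_i\partial_j\alpha+\dots,\qquad
\partial_0\Theta=\tfrac12\alpha\gamma^{ij}R_{ij}+\dots,\nonumber\\
\partial_0\tilde A_{ij}&=e^{-4\phi}[-\partial_i\partial_j\alpha+\alpha R_{ij}]\tf+\dots,\nonumber\\
\partial_0\tilde\Gamma^i&=\tilde\gamma^{jk}\partial_j\partial_k\beta^i+\tfrac13\tilde\gamma^{ij}\partial_j\partial_k\beta^k-\tfrac23\alpha\tilde\gamma^{ij}\partial_j(2\hat K+\Theta)+\dots,\nonumber\\
R_{ij}&=-\tfrac12\tilde\gamma^{kl}\partial_k\partial_l\tilde\gamma_{ij}+\tilde\gamma_{k(i}\partial_{j)}\tilde\Gamma^k-2\partial_i\partial_j\phi-2\tilde\gamma_{ij}\tilde\gamma^{kl}\partial_k\partial_l\phi+\dots.\label{z4}
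\end{align}
Here $\alpha>0$, and $\mu_L,\mu_S$ are smooth positive functions of $u$. We put
\begin{equation}
\mu=e^{4\phi}\mu_S,\qquad \mu_\parallel=\tfrac43\mu .
\end{equation}
In the \emph{zero shift gauge} $\beta^i$ is deleted from the variables, and we set $\mu=0$.

For CCZ4 we combine $2D_{(i}Z_{j)}$ with the Ricci tensor before discretizing. Its principal part then differs from that of (\ref{z4}) only by the pointwise change of variables $(\phi,\hat K)\to(e^{-2\phi},\hat K+2\Theta)$. Our hypotheses involve only the principal part, so every statement about Z4c below also holds for CCZ4.

To allow for algebraic constraints, we assume that the admissible states are $U=\iota Y$ with $Y=(y_1,y_2)$, where $\iota$ has a left inverse $\Pi$ defined near its image, and both are smooth:
\begin{equation}
\iota(y_1,y_2)=(\iota_1(y_1),\iota_2(y_1)y_2),\qquad
\Pi(u,v)=(\Pi_1(u),\Pi_2(u)v),\qquad \Pi\circ\iota={\rm id}.
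\end{equation}
For Z4c, $\Pi$ rescales $\tilde\gamma_{ij}$ to unit determinant, removes the trace of $\tilde A_{ij}$ and drops the two $zz$ components. The map $\iota$ restores these components. Thus $\iota\circ\Pi$ is the usual projection. Without constraints both maps are the identity. The reduced coefficients are
\[
\bar{\mathsf A}^j=\Pi_1'\mathsf A^j\iota_1',\quad
\bar{\mathsf B}=\Pi_1'\mathsf B\iota_2,\quad
\bar{\mathsf C}^{ij}=\Pi_2\mathsf C^{ij}\iota_1',\quad
\bar{\mathsf E}^j=\Pi_2\mathsf E^j\iota_2 .
\]

Throughout, $\iota Y_*$ is a smooth solution of (\ref{sys}) for $0\le t\le T$, and coefficients are evaluated on it. The system is \emph{strongly hyperbolic} along $Y_*$ if
\begin{equation}
H_c\ell_c+\ell_c^*H_c=0,\qquad
\ell_c(\kappa)=\begin{pmatrix}i\bar{\mathsf A}^j\kappa_j&|\kappa|\bar{\mathsf B}\\-\bar{\mathsf C}^{ij}\kappa_i\kappa_j/|\kappa|&i\bar{\mathsf E}^j\kappa_j\end{pmatrix},
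\end{equation}
for some positive definite $H_c(t,x,\kappa)$ that is smooth for $\kappa\ne0$ and homogeneous of degree zero in $\kappa$.

\section{Numerical methods}

\subsection{Discretization}

The grid has spacing $h$ and $m\ge2$ ghost cells. Let $\tau_j$ be translation by one cell, $\delta_j=\tau_j-1=hD_{+j}$ and $W_j=\delta_j^*\delta_j$. At the grid frequency $\xi\in[-\pi,\pi]^3$ the symbol of $W_j$ is $w_j=4\sin^2(\xi_j/2)$.

The generator replaces $\partial_j$ by a centered difference $D_j$ with symbol $is_j/h$, where $s_j=s(\xi_j)$. It replaces $\partial_j^2$ by $D_{jj}$, with symbol $-d(\xi_j)/h^2$, and mixed derivatives by $D_{ij}=D_iD_j$. The symbol of $-h^2D_{ij}$ is therefore
\begin{equation}
S_{ij}=s_is_j+\rho_{ij},\qquad \rho=\diag\big(r(\xi_1),r(\xi_2),r(\xi_3)\big),\qquad r=d-s^2 .
\end{equation}
With $c_l=(l!)^2/(2l+1)!$, the usual stencils of order $2n$ satisfy \cite[eq.~(17)]{ChH}
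\begin{equation}
s^{(n)}=\sin\xi\sum_{l=0}^{n-1}c_lw^l,\qquad
d^{(n)}=\sum_{l=0}^{n-1}\frac{c_lw^{l+1}}{l+1},\qquad
d^{(n)}-(s^{(n)})^2=\frac{nc_{n-1}}2\sum_{l=0}^{n-1}\frac{c_lw^{n+1+l}}{n+1+l}.\label{defect}
\end{equation}
We compare three rules, whose spatial order including dissipation is $p_s$.
\begin{center}
\begin{tabular}{lllll}
rule&$s$&$d$&$r$ near $\xi=0$&$p_s$\\\hline
(S)&$s^{(m-1)}$&$d^{(m-1)}$&$\asymp\xi^{2m}$&$2m-2$\\
(M1)&$s^{(m-1)}$&$d^{(m-1)}-\frac{(m-1)c_{m-2}}{2m}w^m$&$O(\xi^{2m+2})$&$2m-2$\\
(M2)&$s^{(m)}$&$d^{(m)}$&$O(\xi^{2m+2})$&$2m-1$
\end{tabular}
\end{center}
By (\ref{defect}), $r\ge0$ in all three cases. Rule (S) is the standard one. It is used in \cite{PWM} with $m=2,3$, and in current codes such as \cite{GRACE}. We call (M1) and (M2) \emph{matched}. For $m=3$, rule (M1) changes only the pure second derivative, whose weights become
\begin{equation}
\frac1{36h^2}\,(-2,\ 9,\ 18,\ -50,\ 18,\ 9,\ -2).\label{weights}
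\end{equation}
For $m=2$ it is the $D_0^2$ discretization, for which \cite{WHS} suggested that dissipation might give stability. Rule (M2) uses dissipation of lower order than the stencils, as has been done in practice \cite{BAM}.

Advection and Kreiss-Oliger dissipation of strength $\sigma$ act on every variable through
\begin{equation}
\sum_j\big(\beta^j\tilde D_j-h^{-1}b_jW_j^m\big),\qquad b_j=4^{-m}\sigma+c_{\rm up}|\beta^j|,\qquad c_{\rm up}\ge0.\label{adv}
\end{equation}
Here $\tilde D_j$ is a centered first difference of order at least $p_s$ and half-width at most $m$, with symbol $i\tilde s_j/h$. This covers centered advection. It also covers the stencil of order $2m-2$ upwinded by one point, whose symmetric part is a negative multiple of $W_j^m$ \cite{ChH}. The coefficients $b_j$ are only Lipschitz continuous. We write $F_h$ for the resulting discrete right hand side.

\subsection{Time integration}

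We use an explicit Runge-Kutta method of order $p_t\ge2$ with $n_s$ stages and step $\Delta t=\lambda h$. As in \cite{PWM}, the algebraic constraints are enforced at each stage:
\begin{equation}
Y^{(i)}=\Pi\Big(\iota Y^n+\Delta t\sum_{l<i}a_{il}F_h(\iota Y^{(l)})\Big),\quad 1\le i\le n_s+1,\qquad Y^{n+1}=Y^{(n_s+1)}.\label{rk}
\end{equation}
The last row of $a_{il}$ holds the weights. We assume that the stability polynomial satisfies $|\cR(z)|\le1$ on a half disc ${\rm Re}\,z\le0$, $|z|\le z_0$. By the maximum principle, $|\cR|<1$ in its interior. For the classical RK4 method one may take $z_0=2.6$ \cite{ChH}.

Let $\|\cdot\|$ be the grid $L^2$ norm, $\Lambda=(1+h^{-2}\sum_jW_j)^{1/2}$ and $\|f\|_l=\|\Lambda^lf\|$. Errors are measured in the norm of \cite{CHH},
\[
\|(u,v)\|_E^2=\|u\|_1^2+\|v\|^2=\|u\|^2+\sum_j\|D_{+j}u\|^2+\|v\|^2 .
\]
A linear scheme is \emph{stable} if its solution operator up to time $T$ is bounded in this norm as $h\to0$. Constants $C,c>0$ may depend on the system, the scheme, $Y_*$ and $T$, but never on $h$.

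\section{Convergence of the generated code}

Put $\varpi=(\sum_jw_j)^{1/2}$ and $q=\sum_jb_jw_j^m$. The principal symbol of the scheme, reduced to first order and multiplied by $h$, is
\begin{equation}
\ell=\ell_0+(i\beta^j\tilde s_j-q)I,\qquad
\ell_0=\begin{pmatrix}i\bar{\mathsf A}^js_j&\varpi\bar{\mathsf B}\\-\bar{\mathsf C}^{ij}S_{ij}/\varpi&i\bar{\mathsf E}^js_j\end{pmatrix}.
\end{equation}
A matrix function $a(t,x,\xi)$, periodic in $x$ and $\xi$, belongs to $\cS^l$ if it is smooth for $\xi\ne0$ and
\[
|\partial_{t,x}^I\partial_\xi^Ja|\le C_{IJ}|\xi|^{l-|J|}\quad\text{for all multi-indices }I,J .
\]
At $\xi=0$ symbols of positive order are set to zero, and symmetrizers to $I$. We use the same notation for symbols defined only near $\xi=0$. Note that $\ell_0\in\cS^1$.

Convergence follows from two conditions on this matrix.
\begin{itemize}
\item[(H1)] For small $\xi$ there is a uniformly positive definite $H_0\in\cS^0$ with $H_0\ell_0+\ell_0^*H_0\in\cS^{2m+1}$.
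\item[(H2)] For all $t,x$ and $\xi\ne0$, every eigenvalue $z$ of $\ell$ satisfies $|\cR(\lambda z)|<1$.
\end{itemize}

\begin{theorem}\label{T1}
Let $\sigma>0$ and $p=\min(p_s,p_t)$, and assume (H1) and (H2). There are $C,c,h_0>0$ such that, if $h\le h_0$ and $\|Y^0-Y_*(0)\|_E\le ch^{3/2}$, the scheme (\ref{rk}) is defined up to time $T$ and
\begin{equation}
\max_{n\Delta t\le T}\|Y^n-Y_*(n\Delta t)\|_E\le C\big(\|Y^0-Y_*(0)\|_E+h^p\big).\label{conv}
\end{equation}
\end{theorem}

The proof is in Appendices A to C. With a matched rule, the hypotheses follow from a property of the continuum equations alone.

\begin{theorem}\label{T2}
Let (\ref{sys}) be strongly hyperbolic along $Y_*$, and use (M1) or (M2). Then (H1) holds. Moreover, there is $\sigma_0>0$ such that for each $\sigma\ge\sigma_0$, condition (H2), and hence (\ref{conv}), holds for all sufficiently small $\lambda>0$.
\end{theorem}

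\begin{proof}
For small $\xi$, the matrix $J=\diag(\varpi/|s|,1)$ and its inverse are in $\cS^0$, and
\[
\ell_0=J\ell_c(s)J^{-1}-\begin{pmatrix}0&0\\\bar{\mathsf C}^{ij}\rho_{ij}/\varpi&0\end{pmatrix}.
\]
For a matched rule the last term is in $\cS^{2m+1}$. So $H_0=J^{-1}H_c(s)J^{-1}$ satisfies (H1).

It follows that the eigenvalues of $\ell_0$ have real part at most $C|\xi|^{2m+1}$ for small $\xi$. Since $\ell_0$ is bounded, this holds for all $\xi$ with a larger $C$. On the other hand $q\ge c\sigma|\xi|^{2m}$. For large $\sigma$ and $\xi\ne0$, the eigenvalues $z$ of $\ell$ thus have negative real part. They are bounded, so $\lambda z$ lies inside the half disc for small $\lambda$.
\end{proof}

For rule (S) the extra term has size $|\xi|^{2m-1}$, which exceeds the dissipation at low frequencies for every $\sigma$. Theorem \ref{T5} will show that Theorem \ref{T2} is false for that rule.

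\section{Z4c and CCZ4 results}

\subsection{The discrete symbol}

Freeze the background and use a $\gamma$-orthonormal frame. Then $\rho$ is symmetric and positive semidefinite, though in general not diagonal. Let $\Omega^2=\gamma^{ij}S_{ij}$. Where $\Omega>0$, rescale $s\to s/\Omega$ and $(S,\rho)\to(S,\rho)/\Omega^2$, so that
\[
\tr S=|s|^2+\tr\rho=1 .
\]
We keep the names $\hat K,\Theta$ for the perturbations of these fields, and define
\[
(\hat\alpha,\varphi,\hat\gamma,B)=\frac\Omega h\Big(\frac{\delta\alpha}\alpha,\ \delta\phi,\ e^{4\phi}\delta\tilde\gamma,\ \frac{i\,\delta\beta}\alpha\Big),\qquad
A=e^{4\phi}\delta\tilde A,\qquad V=ie^{-4\phi}\delta\tilde\Gamma .
\]
The algebraic constraints make $\hat\gamma$ and $A$ trace free. Let $\odot$ be the symmetrized product, and let a dot denote $h(\alpha\Omega)^{-1}\partial_t$. The part of the scheme described by $\ell_0$ is read off from (\ref{z4}):
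\begin{align}
\dot{\hat\alpha}&=-\mu_L\hat K,&\dot{\hat K}&=\hat\alpha,\nonumber\\
\dot\varphi&=\tfrac16(s\cdot B-\hat K-2\Theta),&\dot\Theta&=4\varphi+\tfrac12s\cdot V,\nonumber\\
\dot V&=-(1+\tfrac13S)B+\tfrac23(2\hat K+\Theta)s,&\dot B&=\mu V,\nonumber\\
\dot{\hat\gamma}&=-2A+2[s\odot B]\tf,&\dot A&=\tfrac12\hat\gamma+[(\hat\alpha+2\varphi)S+s\odot V]\tf .\label{first}
\end{align}
In the zero shift gauge $B$ is absent.

With $\cX=(\hat\alpha,\varphi,V,\hat\gamma)$ and $\cY=(\hat K,\Theta,B,A)$, this system has the form $\dot\cX=\mathsf M\cY$, $\dot\cY=\mathsf N\cX$. Hence $-\ddot\cY=\cK\cY$ with $\cK=-\mathsf{NM}$. Explicitly,
\begin{align}
-\ddot{\hat K}&=\mu_L\hat K,\nonumber\\
-\ddot\Theta&=(1+\tfrac13\tr\rho)\Theta-\tfrac16s\cdot(1-S)B+\tfrac23(\tr\rho)\hat K,\nonumber\\
-\ddot B&=\mu(1+\tfrac13S)B-\tfrac23\mu(2\hat K+\Theta)s,\nonumber\\
-\ddot A&=A-\Big[\tfrac13(s\cdot B-2\Theta)\rho-\tfrac13s\odot\rho B+\big((1-\mu_L)s\odot s-(\mu_L+\tfrac13)\rho\big)\hat K\Big]\tf .\label{second}
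\end{align}
The usual scalar, vector and tensor sectors are coupled by $\rho$, which was the obstacle in \cite{WHS,CH}. However, $\cK$ is block triangular in the order $\hat K$, $(\Theta,B)$, $A$.

\begin{lemma}\label{Lspec}
Let $c_*^2=\max(\mu_L,\frac43,\mu_\parallel)$. For each of the three rules, the eigenvalues of $\cK$ lie in $[c,c_*^2]$ for some $c>0$. If $\sigma>0$, then (H2) holds whenever
\begin{equation}
\lambda^2\Big[\big(\alpha c_*\Omega+|\beta^j\tilde s_j|\big)^2+q^2\Big]<z_0^2\qquad\text{for all }t,x,\xi.\label{cfl}
\end{equation}
\end{lemma}

\begin{proof}
The first and last diagonal blocks have eigenvalues $\mu_L$ and $1$. Since $S\ge0$ and $\tr S=1$, we have $0\le1-S\le1$. If $1-S$ is invertible, conjugating the middle block by $\diag(2\sqrt\mu,(1-S)^{1/2})$ gives the symmetric matrix of the form
\[
\tfrac43\big(|\Theta|^2+\mu|B|^2\big)-\tfrac13\big|\Theta s+\sqrt\mu\,(1-S)^{1/2}B\big|^2 .
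\]
This lies between $\frac23$ and $\frac43$ times $|\Theta|^2+\mu|B|^2$. The resulting eigenvalue bounds extend to singular $1-S$ by continuity. With zero shift the middle block is $1+\frac13\tr\rho\in[1,\frac43]$.

Every nonzero eigenvalue of $\ell_0$ is $\pm i\alpha\Omega\sqrt\zeta$ for an eigenvalue $\zeta$ of $\cK$. So the eigenvalues of $\ell$ are $-q+i\theta$, with $\theta$ real and $|\theta|\le\alpha c_*\Omega+|\beta^j\tilde s_j|$. By continuity this also holds where $\Omega=0$. For $\xi\ne0$ we have $q>0$, and (\ref{cfl}) puts $\lambda(-q+i\theta)$ inside the half disc.
\end{proof}

To verify (H1) it is enough to symmetrize $\cK$. Suppose $Q$ is bounded and uniformly positive definite, and $Q\cK$ is Hermitian. Then
\begin{equation}
(\mathsf N\cX)^*Q\,\mathsf N\cX+\cY^*Q\cK\cY+|\cX+\mathsf M\cK^{-1}\mathsf N\cX|^2\label{energy}
\end{equation}
is conserved by (\ref{first}). Indeed, the first two terms are the oscillator energy, and the vector in the last term is constant. By Lemma \ref{Lspec} the form controls $\cY$ and $\mathsf N\cX$, and therefore $\cX$. So it is a uniformly positive symmetrizer of (\ref{first}), as regular as $Q$. For small $\xi$, the change of variables from $\ell_0$ to (\ref{first}) and its inverse are in $\cS^0$.

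\subsection{Matched stencils}

\begin{theorem}\label{T3}
Discretize Z4c or CCZ4 by (M1) or (M2), with any $m\ge2$, any $\sigma>0$, and $\lambda$ satisfying (\ref{cfl}). Use either the zero shift gauge, or a puncture gauge with $\mu_\parallel\notin\{1,\mu_L\}$ along $Y_*$. Then the error estimate (\ref{conv}) holds.
\end{theorem}

\begin{proof}
The continuum symbol corresponds to $\rho=0$ and $|s|=1$. By (\ref{second}), the variables
\begin{equation}
\hat K,\qquad\Theta,\qquad B-(s\cdot B)s,\qquad
s\cdot B+\frac{\mu_\parallel\hat K}{\mu_L-\mu_\parallel}+\frac{\mu_\parallel\Theta}{2(1-\mu_\parallel)},\qquad
A-[s\odot s]\tf\hat K\label{chars}
\end{equation}
then diagonalize $\cK$, with eigenvalues $\mu_L,1,\mu,\mu_\parallel,1$. For zero shift, omit the two that contain $B$. Let $Q$ be the sum of their squared moduli. Then (\ref{energy}) is a smooth continuum symmetrizer. Theorem \ref{T2} gives (H1), Lemma \ref{Lspec} gives (H2), and Theorem \ref{T1} applies.
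\end{proof}

The two excluded values are exactly those at which the continuum system fails to be strongly hyperbolic \cite{CH,Yao}.

As an example, take Minkowski space with $\mu_L=2$, $\mu_S=1$, $\sigma=0.1$, $m=3$ and RK4. The stencil (\ref{weights}) has $\max d=9/4$, against $16/3$ for rule (S). The sufficient condition (\ref{cfl}) then allows $\lambda=0.70$, against $0.45$. The price is that the error constant of the pure second derivative rises from $1/90$ to $1/15$, which is the constant of $D_jD_j$. Rule (M2) avoids this loss but needs more arithmetic.

\subsection{Standard stencils}

For rule (S) and small $\xi$, the rescaled $\rho$ is in $\cS^{2m-2}$, and $|\rho|\le\tr\rho\asymp|\xi|^{2m-2}$. Put $\hat s=s/|s|$ and $\rho_\parallel=\hat s\cdot\rho\hat s$. By (\ref{defect}),
\begin{equation}
\frac{\rho_\parallel}{\tr\rho}=\vartheta(\xi)+O(|\xi|^2),\qquad
\vartheta(\xi)=\frac{\sum_j(\gamma^{jl}\xi_l)^2\,\xi_j^{2m}}{(\gamma^{il}\xi_i\xi_l)\sum_j\gamma^{jj}\xi_j^{2m}}\in(0,1],\label{theta}
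\end{equation}
where $\vartheta$ is written in grid coordinates. We define the \emph{resonant interval}
\begin{equation}
\mathcal I(\gamma)=\Big\{\frac3{3+\vartheta(\xi)}:\ \xi\ne0\Big\}\subset[\tfrac34,1).
\end{equation}
If $\gamma_{ij}\propto\delta_{ij}$, Chebyshev's sum inequality gives $\vartheta\ge1/3$. Equality holds on the main diagonal, while $\vartheta=1$ on the axes. In that case $\mathcal I=[3/4,9/10]$ for every $m$.

\begin{theorem}\label{T4}
Discretize Z4c or CCZ4 by (S), with any $m\ge2$, any $\sigma>0$, and $\lambda$ satisfying (\ref{cfl}). Then (\ref{conv}) holds if one of the following is true everywhere along $Y_*$:
\begin{itemize}
\item[(a)] the shift is evolved, the numbers $1,\mu,\mu_\parallel,\mu_L$ are distinct, and $\mu\notin\mathcal I(\gamma)$;
\item[(b)] $\mu=1$ and $\mu_L\notin\{1,4/3\}$;
\item[(c)] the gauge is zero shift with harmonic lapse, $\mu_L=1$.
\end{itemize}
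\end{theorem}

\begin{proof}
By Lemma \ref{Lspec} and (\ref{energy}), it suffices to construct $Q\in\cS^0$ for small $\xi$. The matrix $\cK$ is a smooth function of $(t,x,\hat s,\rho)$. For small $\rho$, so are its spectral projections onto the groups of eigenvalues near the distinct eigenvalues at $\rho=0$. On the range of each projection we need a positive form for which $\cK$ is symmetric. Then $Q$ is the sum of these forms composed with the projections. On a one-dimensional range the Euclidean norm will do.

(a) The ranges belonging to $\mu_L$ and $\mu_\parallel$ are one-dimensional. On the other two, $\hat K=0$.

On the range belonging to $\mu$ we use $4\mu|\Theta|^2+B^*(1-S)B$. By the proof of Lemma \ref{Lspec}, $\cK$ is symmetric for this form. At $\rho=0$ the range consists of the vectors $B\perp s$, where the form equals $|B|^2$. So it stays positive for small $\rho$.

The range belonging to $1$ has dimension six and contains all vectors $(0,0,0,A)$. We use $(\Theta,A)$ as coordinates on it. By (\ref{chars}), its elements have
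\[
B=\Big(\frac{2\mu}{4\mu-3}\,\hat s+O(|\rho|)\Big)\Theta .
\]
Insert this in (\ref{second}) and use $(1-S)s=(\tr\rho-\rho)s$. On this range we find
\begin{equation}
\cK=\begin{pmatrix}1+\chi&0\\-\Upsilon&I\end{pmatrix},\label{block}
\end{equation}
where $\chi$ and $\Upsilon$ are smooth in $(t,x,\hat s,\rho)$ and
\begin{equation}
\chi=\frac{3(\mu-1)\tr\rho+\mu\rho_\parallel}{3(4\mu-3)}+O(|\rho|^2),\qquad
\Upsilon=\frac{2\,[3(1-\mu)\rho-\mu\,\hat s\odot\rho\hat s]\tf}{3(4\mu-3)}+O(|\rho|^2).\label{chi}
\end{equation}
Both vanish at $\rho=0$, so both are in $\cS^{2m-2}$. By (\ref{theta}), the numerator of $\chi$ is $(\mu(3+\vartheta)-3+O(|\xi|^2))\tr\rho$. As $\mu\notin\mathcal I(\gamma)$, compactness gives $|\chi|\ge c|\xi|^{2m-2}$. Hence $\Upsilon/\chi\in\cS^0$. The variables $\Theta$ and $A+(\Upsilon/\chi)\Theta$ diagonalize (\ref{block}), and we take the sum of their squared moduli.

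(b) The ranges belonging to $\mu_L$ and $4/3$ are one-dimensional. When $\mu=1$ and $\hat K=0$, (\ref{second}) shows that $\cK$ multiplies $s\cdot B-2\Theta$ by $4/3$. The range belonging to $1$ is therefore given by $\hat K=0$ and $2\Theta=s\cdot B$. On it $-\ddot B=(1+\rho/3)B$, and $\cK$ leaves $A-[s\odot B]\tf$ unchanged. We use the form $|B|^2+|A-[s\odot B]\tf|^2$.

(c) The variables
\[
\hat K,\qquad \Theta+2\hat K,\qquad A-2(\Theta+2\hat K)\,\rho\tf/\tr\rho
\]
diagonalize $\cK$, with eigenvalues $1$, $1+\frac13\tr\rho$ and $1$. Their coefficients are in $\cS^0$.
\end{proof}

Case (b) contains Minkowski space in the puncture gauge of \cite{PWM}, which is the background of their robust stability and linear wave tests. Case (c) contains their gauge wave test with its stated parameters: amplitude $0.1$, $m=3$, $\sigma=0.3$ and $\lambda=0.5$. There $\alpha^2\Omega^2\le3.2\cdot16/3$ and $q\le0.9$, so the left side of (\ref{cfl}) is less than $5.9<2.6^2$. Fourth order convergence therefore holds for that setup on every finite time interval.

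\subsection{A resonant instability}

\begin{theorem}\label{T5}
Linearize Z4c or CCZ4 about a flat background with constant $\alpha$ and $\gamma_{ij}$ and vanishing shift. Suppose that $\mu\in\mathcal I(\gamma)$ and $\mu\ne3/4$. Use rule (S) with $m=2$ or $3$, and RK4. Then the scheme is unstable for every $\sigma\ge0$, $\lambda>0$ and $T>0$. With constraint damping and $\eta$ set to zero, the solution operator for $n=\lfloor T/\Delta t\rfloor$ steps has norm at least $c\,h^{-1/(2m)}$ for all small $h$.
\end{theorem}

\begin{proof}
The damping terms change one step by an operator of norm $O(\Delta t)$. This does not affect stability \cite[Theorem 5.1.2]{GKO}, so we drop them. The amplification matrix is then $\cR(\lambda\ell)$. We restrict to the invariant subspace $\hat\alpha=\hat K=0$. Since $\mu\ne1$ and $\mu_\parallel\ne1$, equations (\ref{block}) and (\ref{chi}) hold there for any $\mu_L$.

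Choose a unit vector $\kappa$ with $\mu(3+\vartheta(\kappa))=3$. Let $\epsilon=h^{1/(2m)}$, and let $\xi=\epsilon\kappa+O(h)$ be a grid frequency. Then $\vartheta(\xi)=\vartheta(\kappa)+O(\epsilon^{2m-1})$, so (\ref{theta}) and (\ref{chi}) give
\begin{equation}
\chi=O(\epsilon^{2m}),\qquad
\hat s\cdot\Upsilon\hat s=-\tfrac23\rho_\parallel+\tfrac23\chi+O(|\rho|^2),\qquad
|\Upsilon|\asymp\epsilon^{2m-2}.\label{sizes}
\end{equation}

Take $\cY$ in the range on which (\ref{block}) holds, and put $\cX=-i\mathsf M\cK^{-1/2}\cY$. These states form an invariant subspace of (\ref{first}), on which $\dot\cY=i\cK^{1/2}\cY$ and the norm is equivalent to $|\cY|$. So $n$ steps act on $\cY$ as $\Phi(\cK)$, where
\[
\Phi(\zeta)=\cR\big(\lambda(i\alpha\Omega\sqrt\zeta-q)\big)^n .
\]
The lower left entry of $\Phi(\cK)$ is $-\Upsilon\int_0^1\Phi'(1+\theta\chi)\,d\theta$.

For RK4 and real $y$ we have $|\cR(iy)|^2=1-y^6/72+y^8/576$. Since $\Omega\asymp\epsilon$, $q=O(\epsilon^{2m})$ and $m\le3$, it follows that $|\cR(\lambda(i\alpha\Omega-q))|=1+O(h)$. Hence $|\Phi(1)|\ge c$. Between $1$ and $1+\chi$,
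\[
\Phi'/\Phi=\tfrac i2n\lambda\alpha\Omega\,(1+O(\epsilon)),\qquad n\Omega\asymp\epsilon^{1-2m}.
\]
By (\ref{sizes}), $\Phi=\Phi(1)(1+O(\epsilon))$ on that interval. The lower left entry therefore has modulus at least $c\,\epsilon^{2m-2}\epsilon^{1-2m}=c/\epsilon$.
\end{proof}

Theorem \ref{T4}(a), Lemma \ref{Llin} and Theorem \ref{T5} together give a sharp criterion. Suppose that $1,\mu,\mu_\parallel,\mu_L$ are distinct, $\sigma>0$ and (\ref{cfl}) holds. Then the standard second and fourth order RK4 schemes are stable on Minkowski space if and only if
\[
\mu_S\notin(3/4,\,9/10].
\]

In the unstable range a $\Theta$ wave drives $\tilde A_{ij}$ at resonance. The growth is slow and the resonant waves are oblique to the grid, so a test along one axis does not contain them. The range is relevant to the common choice $\partial_0\beta^i=\frac34\tilde\Gamma^i-\eta\beta^i$. With $\tilde\gamma_{ij}=\delta_{ij}$, its frozen coefficients are resonant wherever $1<e^{4\phi}/\alpha^2\le6/5$. We do not claim that the standard scheme diverges for a fixed smooth solution.

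\section{Summary and Discussion}

The generated solvers of \cite{PWM} were validated by tests, and the closest stability theorem \cite{CH} was linear with constant coefficients. We have proved error estimates for the nonlinear, fully discrete schemes at their formal order. With matched stencils the estimate applies to any strongly hyperbolic system of the form (\ref{sys}), so a generator can provide it without a separate discrete analysis of each system. For Z4c and CCZ4 it holds for every strongly hyperbolic puncture gauge and every $\sigma>0$. The standard stencils cannot give the same guarantee, because of the resonance in Theorem \ref{T5}.

The results concern smooth solutions on one periodic grid. They do not cover refinement boundaries, subcycling, outer boundaries or punctures, and the constants in (\ref{conv}) are not explicit. Also, for $\mu_L=2/\alpha$ and $\mu_S=1/\alpha^2$, the continuum system loses strong hyperbolicity where $\alpha e^{-4\phi}=2/3$. Black hole slices contain such a surface. The choice $\mu_S=2/\alpha^2$ satisfies the gauge hypothesis of Theorem \ref{T3} wherever $\alpha\le1$ and $\phi\ge0$. Extending the energy estimate across a refinement boundary is the natural next step for AMReX applications.

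\section{Appendices}

\subsection*{Appendix A: Review of pseudo-difference operators}

The facts in this appendix are of a classical type \cite{LN,YN,Vai}. We prove them in the form that we need.

Expand a symbol as $a=\sum_{\nu\in\mathbb Z^3}e^{i\nu\cdot x}a_\nu(\xi)$, and set
\[
\Op(a)=\sum_\nu e^{i\nu\cdot x}a_\nu(\Xi),
\]
where $a_\nu(\Xi)$ multiplies the grid mode $e^{i\omega\cdot x}$ by $a_\nu(h\omega)$. We write $X\simeq X'$ if the $L^2$ operator norm of $X-X'$ is $O(h)$. Bounded means bounded uniformly in $h$ and $t$.

\begin{lemma}\label{Lcalc}
Let $a,a''\in\cS^0$ and $a'\in\cS^1$.
\begin{itemize}
\item[(i)] $\Op(a)$ is bounded, and $[\Op(a),\delta_j]\simeq0$.
\item[(ii)] $\Op(a)\Op(a')\simeq\Op(aa')$, $\Op(a')\Op(a)\simeq\Op(a'a)$ and $\Op(a')^*\simeq\Op(a'^*)$. Also $\Op(a')\Lambda^{-1}\simeq0$ and $\Lambda^{-1}\Op(a')\simeq0$.
\item[(iii)] $\big(\Op(a)\Op(a'')-\Op(aa'')\big)\Lambda$ is bounded.
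\item[(iv)] If $a\in\cS^2$ is Hermitian and nonnegative, then ${\rm Re}\langle\Op(a)f,f\rangle\ge-Ch\|f\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Below, $C_\nu$ decays faster than any power of $|\nu|$, by smoothness in $x$. Part (i) follows from $|a_\nu|\le C_\nu$ and $\|[e^{i\nu\cdot x},\delta_j]\|\le h|\nu|$.

By periodicity in $\xi$, the identity $a_\nu(\Xi)e^{i\nu'\cdot x}=e^{i\nu'\cdot x}a_\nu(\Xi+h\nu')$ is exact on the grid. Hence
\[
\Op(a)\Op(a'')-\Op(aa'')=\sum_{\nu,\nu'}e^{i(\nu+\nu')\cdot x}\big[a_\nu(\Xi+h\nu')-a_\nu(\Xi)\big]a''_{\nu'}(\Xi).
\]
The symbol bounds give
\[
|a'_\nu(\xi)|\le C_\nu|\xi|,\qquad
|a'_\nu(\xi+\zeta)-a'_\nu(\xi)|\le C_\nu|\zeta|,\qquad
|\xi|\,|a_\nu(\xi+\zeta)-a_\nu(\xi)|\le C_\nu|\zeta| .
\]
For the last bound, use the mean value theorem if $|\zeta|\le|\xi|/2$, and boundedness otherwise. The symbol of $\Lambda$ is comparable to $1+|\xi|/h$. These facts give the product rules in (ii), part (iii), and $\Op(a')\Lambda^{-1}\simeq0$. The adjoint rule follows from $\Op(a')^*=\sum_\nu e^{-i\nu\cdot x}a'_\nu(\Xi-h\nu)^*$. Taking adjoints then gives $\Lambda^{-1}\Op(a')\simeq0$.

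For (iv) we use Friedrichs' symmetrization. Take a real, even, smooth $\psi$ supported in the unit ball, with $\int\psi^2=1$. Let $\psi_h$ be the periodic extension of $h^{-3/4}\psi(\xi/\sqrt h)$. The operator
\[
\int_{[-\pi,\pi]^3}\psi_h(\Xi-\zeta)\,a(x,\zeta)\,\psi_h(\Xi-\zeta)\,d\zeta
\]
is nonnegative. It equals $\sum_\nu e^{i\nu\cdot x}\tilde a_\nu(\Xi)$, where
\[
\tilde a_\nu(\xi)=\int\psi_h(\xi+h\nu-\zeta)\,\psi_h(\xi-\zeta)\,a_\nu(\zeta)\,d\zeta .
\]
The weight in this integral has $L^1$ norm at most one. If $h|\nu|^2\le1$, it is even about $\xi+h\nu/2$, is supported within $2\sqrt h$ of that point, and has integral $1+O(h|\nu|^2)$. Since $a\in\cS^2$, the gradient of $a_\nu$ is Lipschitz. Taylor expansion about $\xi+h\nu/2$ then gives $|\tilde a_\nu-a_\nu|\le C_\nu h(1+|\nu|^2)$. For $h|\nu|^2>1$ this bound is trivial. Summing over $\nu$ proves (iv).
\end{proof}

\subsection*{Appendix B: Energy estimate for one time step}

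From here on we assume $\sigma>0$, (H1) and (H2).

\begin{lemma}\label{Lsym}
There are a uniformly positive definite $N\in\cS^0$ and $c,\epsilon_0>0$ with the following properties. The Hermitian part of $N\ell_0N^{-1}$ is in $\cS^{2m+1}$. If $\tilde\ell$ is obtained from $\ell$ by changing the $b_j$ by at most $\epsilon_0$, then
\[
|N\cR(\lambda\tilde\ell)N^{-1}|^2\le1-c\sum_jw_j^m .
\]
\end{lemma}

\begin{proof}
Let $G=\cR(\lambda\ell)$. By (H1), $H_0^{1/2}\ell H_0^{-1/2}=iM-q+O(|\xi|^{2m+1})$, with $M$ Hermitian and $|M|\le C|\xi|$. Since $\cR(0)=\cR'(0)=1$,
\[
H_0^{1/2}GH_0^{-1/2}=(1-\lambda q)\,\cR(i\lambda M)+O(|\xi|^{2m+1}).
\]
For small $\xi$ we have $|\cR(i\lambda M)|\le1$, and always $q\ge c|\xi|^{2m}$. Hence $H_0-G^*H_0G\ge c|\xi|^{2m}$ on some ball $|\xi|\le2\xi_0$.

On the compact set $|\xi|\ge\xi_0$, (H2) puts the spectrum of $G$ inside a fixed circle of radius less than one. By Cauchy's formula there is a single $l_0$ with $|G^{l_0}|\le1/2$ on this set. Then $\sum_{l<l_0}G^{*l}G^l$ is continuous and positive definite, and as $H_1$ it satisfies $H_1-G^*H_1G\ge3/4$. We take for $H_1$ a smooth approximation that satisfies this with $1/2$.

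Let $H$ be a convex combination of $H_0$ and $H_1$, with a smooth weight depending on $\xi$, equal to $H_0$ for $|\xi|\le\xi_0$ and to $H_1$ for $|\xi|\ge2\xi_0$. By linearity $H-G^*HG\ge c|\xi|^{2m}$ everywhere. Changing the $b_j$ by $\epsilon_0$ changes $G$ by $O(\epsilon_0|\xi|^{2m})$, so the inequality persists with $c/2$ if $\epsilon_0$ is small. Take $N=H^{1/2}$.
\end{proof}

The principal part of the linearized scheme is
\[
L(t)=\begin{pmatrix}\bar{\mathsf A}^jD_j&\bar{\mathsf B}\\\bar{\mathsf C}^{ij}D_{ij}&\bar{\mathsf E}^jD_j\end{pmatrix}+\sum_j\big(\beta^j\tilde D_j-h^{-1}b_jW_j^m\big).
\]
The operator $\Delta t\,L$ is bounded in $\|\cdot\|_E$.

\begin{lemma}\label{Llin}
There are norms $\|\cdot\|_{(t)}$, uniformly equivalent to $\|\cdot\|_E$, such that
\[
\|\cR(\Delta t\,L(t))e\|_{(t+\Delta t)}\le(1+C\Delta t)\|e\|_{(t)} .
\]
\end{lemma}

\begin{proof}
Let $\mathbf T=\diag(\Lambda,1)$, $f=\mathbf Te$ and $\mathbf N=\Op(N)$, so that $\|f\|=\|e\|_E$. Define
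\[
\|e\|_{(t)}^2=\|\mathbf Nf\|^2+\|\Lambda^{-1}f\|^2 .
\]
Lemma \ref{Lcalc}(iii), applied to $N^{-1}$ and $N$, gives
\begin{equation}
\|f\|\le C\big(\|\mathbf Nf\|+\|\Lambda^{-1}f\|\big).\label{equiv}
\end{equation}
So the norms are equivalent. As $\partial_t\mathbf N$ is bounded, it is enough to prove the estimate with the norm at time $t$ on both sides.

\emph{Smooth coefficients.} Choose smooth $\tilde b_j(t,x)$ such that $\epsilon_j=b_j-\tilde b_j$ satisfies $|\epsilon_j|\le\epsilon\le\epsilon_0$. The number $\epsilon$ will be fixed independently of $h$, and $O(h)$ terms may depend on it. Let $\tilde L$ and $\tilde\ell$ be the corresponding operator and symbol, and put $\tilde Z=\Op(\lambda\tilde\ell)$. The norm of $\tilde Z$ is bounded independently of $\epsilon$.

The symbol $(h^2+\varpi^2)^{1/2}$ of $h\Lambda$ is uniformly Lipschitz, so the commutator of $\Lambda$ with a smooth function is bounded. This symbol also differs from $\varpi$ by at most $h$. Comparing block by block, we get $\Delta t\,\mathbf T\tilde L\mathbf T^{-1}\simeq\tilde Z$.

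Let $g=N\cR(\lambda\tilde\ell)N^{-1}\in I+\cS^1$. By Lemma \ref{Lcalc}(ii),
\[
\mathbf N\cR(\tilde Z)\simeq\Op(g)\mathbf N,\qquad \Op(g)^*\Op(g)\simeq\Op(g^*g).
\]
The symbol $I-g^*g-c\sum_jw_j^m$ is nonnegative by Lemma \ref{Lsym}. It lies in $\cS^2$, because the term of $g^*g$ that is linear in $\tilde\ell$ involves only the Hermitian part of $N\tilde\ell N^{-1}$. Lemma \ref{Lcalc}(iv) gives
\[
\|\mathbf N\cR(\tilde Z)f\|^2\le\|\mathbf Nf\|^2-c\sum_j\|\delta_j^m\mathbf Nf\|^2+O(h)\|f\|^2 .
\]
Applying (\ref{equiv}) to $\delta_j^mf$ gives $\|\delta_j^mf\|\le C\|\delta_j^m\mathbf Nf\|+O(h)\|f\|$. So, with $c_1>0$ independent of $\epsilon$,
\begin{equation}
\|\mathbf N\cR(\tilde Z)f\|^2\le\|\mathbf Nf\|^2-c_1\sum_j\|\delta_j^mf\|^2+O(h)\|f\|^2.\label{smooth}
\end{equation}

\emph{The Lipschitz remainder.} Let $Z=\Delta t\,\mathbf TL\mathbf T^{-1}$. Then $Z-\tilde Z\simeq-\lambda\sum_j\mathbf T\epsilon_j\mathbf T^{-1}W_j^m$. Writing $\Lambda=\Lambda^{-1}(1+\sum_iD_{+i}^*D_{+i})$ and using the discrete product rule,
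\[
\Lambda\epsilon_j\Lambda^{-1}=\sum_i\Lambda^{-1}D_{+i}^*(\tau_i\epsilon_j)D_{+i}\Lambda^{-1}
+\Lambda^{-1}\Big(\epsilon_j+\sum_iD_{+i}^*(D_{+i}\epsilon_j)\Big)\Lambda^{-1},
\]
where $\tau_i\epsilon_j$ and $D_{+i}\epsilon_j$ act by multiplication. The first sum has norm at most $3\epsilon$. It commutes with translations by one cell up to $O(h)$, because $\epsilon_j$ is Lipschitz. The second term is a bounded operator times $\Lambda^{-1}$, and $\Lambda^{-1}W_j^m\simeq0$. Therefore
\[
Z\simeq\tilde Z+\sum_jO_jW_j^m,\qquad\|O_j\|\le C\epsilon .
\]
The operators $O_j,\tilde Z,\mathbf N$ and their adjoints all commute with $\delta_i$ and $\delta_i^*$ up to $O(h)$. Expand the polynomials below. In each remaining term, pick one factor $W_j^m=\delta_j^{*m}\delta_j^m$ and move its two halves to the two ends. This gives
\[
\cR(Z)^*\mathbf N^*\mathbf N\cR(Z)-\cR(\tilde Z)^*\mathbf N^*\mathbf N\cR(\tilde Z)\simeq\sum_j\delta_j^{*m}O_j'\delta_j^m,\qquad\|O_j'\|\le C_1\epsilon,
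\]
with $C_1$ independent of $\epsilon$. Fix $\epsilon\le c_1/C_1$. Then (\ref{smooth}) gives $\|\mathbf N\cR(Z)f\|^2\le\|\mathbf Nf\|^2+Ch\|f\|^2$.

Finally, $\Lambda^{-1}\tilde Z\simeq0$ and $\Lambda^{-1}O_jW_j^m\simeq\Lambda^{-1}W_j^mO_j\simeq0$. Hence $\Lambda^{-1}\cR(Z)\simeq\Lambda^{-1}$, which controls the other part of the norm.
\end{proof}

\subsection*{Appendix C: Nonlinear error estimate}

We now prove Theorem \ref{T1}. The Cauchy-Schwarz inequality in Fourier space gives the three-dimensional bounds
\begin{equation}
\|f\|_\infty\le Ch^{-3/2}\|f\|,\qquad\|f\|_\infty\le Ch^{-1/2}\|f\|_1 .\label{inverse}
\end{equation}
We also have $\|f\|_{l+1}\le Ch^{-1}\|f\|_l$. If $e=(e_1,e_2)$ satisfies $\|e\|_E\le Ch^{3/2}$, it follows that
\begin{equation}
\|e_1\|_\infty\le Ch,\qquad\|D_{+j}e_1\|_\infty+\|e_2\|_\infty\le C.\label{sup}
\end{equation}
For $X=(X_u,X_v)$ put $\|X\|_w=\|X_u\|+h\|X_v\|$, so that $h\|X\|_E\le C\|X\|_w$. Fix $t_n=n\Delta t$. We evaluate $L$, $u_*$ and $P=\diag(\Pi_1',\Pi_2)$ on the exact solution at that time.

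\begin{lemma}\label{Lnl}
Let $\hat Y$ have uniformly bounded derivatives of each order, with $\hat Y-Y_*(t_n)=O(h)$ in $C^1$. Let $\|e\|_E\le Ch^{3/2}$. Then $X=F_h(\iota(\hat Y+e))-F_h(\iota\hat Y)$ satisfies
\[
\|X\|_w+\|PX-Le\|_E\le C\|e\|_E .
\]
\end{lemma}

\begin{proof}
Call a term \emph{negligible} if its $E$-norm is at most $C\|e\|_E$. Write $\hat U=(\hat u,\hat v)=\iota\hat Y$ and $e_U=(e_u,e_v)=\iota(\hat Y+e)-\hat U$. With $\iota_1',\iota_2$ evaluated on $Y_*(t_n)$, we claim that
\begin{equation}
\|e_u-\iota_1'e_1\|_2+\|e_v-\iota_2e_2\|_1\le C\|e\|_E .\label{chart}
\end{equation}
The first difference is a term quadratic in $e_1$, plus $e_1$ times a function that is $O(h)$ in $C^1$. By (\ref{sup}) its $\|\cdot\|_1$ norm is at most $Ch\|e\|_E$. The second difference is
\[
[\iota_2(\hat y_1+e_1)-\iota_2(\hat y_1)]\hat y_2+[\iota_2(\hat y_1+e_1)-\iota_2(y_{*1})]e_2 .
\]
Here the first term has $\|\cdot\|_1$ norm at most $C\|e_1\|_1$, and the second has $L^2$ norm at most $Ch\|e_2\|$. This proves (\ref{chart}).

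The increments of $f_1$ and $f_2$ are negligible by the mean value theorem, since (\ref{sup}) keeps their arguments in a compact set. Every other term of $F_h$ has the form $\mathsf c(u)\mathcal DU$, where $\mathcal D$ is a difference operator, possibly of order zero. Its increment is
\[
[\mathsf c(\hat u+e_u)-\mathsf c(\hat u)]\mathcal D\hat U+[\mathsf c(\hat u+e_u)-\mathsf c(u_*)]\mathcal De_U+\mathsf c(u_*)\mathcal De_U .
\]
If $\mathsf c$ is smooth, the first term has $\|\cdot\|_1$ norm at most $C\|e_u\|_1$. If $\mathsf c=b_j$, then $\mathcal D\hat U=O(h^{2m-1})$, so the first term has $L^2$ norm at most $Ch\|e_u\|$. In both cases it is negligible.

In the second term the bracket is $O(h)$ pointwise. The $L^2$ norm of $\mathcal De_U$ is at most $C\|e\|_E$ in the $u$ equation, and at most $Ch^{-1}\|e\|_E$ in the $v$ equation. So the second term is negligible, and the third has $\|\cdot\|_w$ norm at most $C\|e\|_E$. This proves the bound on $\|X\|_w$.

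In the third term, replace $e_U$ by $(\iota_1'e_1,\iota_2e_2)$, and then commute $\mathcal D$ past $\iota_1'$ and $\iota_2$. The first error is negligible by (\ref{chart}). The second is negligible because a commutator with a smooth function has one order less than $\mathcal D$. In both steps we use that Lipschitz functions are bounded multipliers for $\|\cdot\|_1$. Multiplying what remains by $P$ gives $Le$, since $\Pi_1'\iota_1'=I$ and $\Pi_2\iota_2=I$.
\end{proof}

\emph{Reference stages.} Define $\hat Y^{(i)}$ by (\ref{rk}), with $F_h$ replaced by the differential operator $F$ and $Y^n$ by $Y_*(t_n)$. These fields are smooth in $(x,\Delta t)$ and satisfy the hypothesis of Lemma \ref{Lnl}. The arguments of $\Pi$ are the stages of an ordinary Runge-Kutta step for $\partial_tU=F(\iota\Pi U)$, and $\iota Y_*$ solves this equation. The order conditions use only the chain rule, so the Taylor coefficients in $\Delta t$ agree through order $p_t$. Together with the consistency of the stencils, this gives
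\begin{equation}
\|\hat Y^{(n_s+1)}-Y_*(t_{n+1})\|_E\le C\Delta t^{p_t+1},\qquad
\|(F_h-F)(\iota\hat Y^{(i)})\|_E\le Ch^{p_s}.\label{trunc}
\end{equation}

\emph{Stage errors.} Let $e^n=Y^n-Y_*(t_n)$, $e^{(i)}=Y^{(i)}-\hat Y^{(i)}$ and $\varepsilon=\|e^n\|_E+h^p$. Assume that $\|e^n\|_E\le h^{3/2}$. We show by induction on $i$ that, in the $E$-norm,
\begin{equation}
e^{(i)}=e^n+\Delta t\sum_{l<i}a_{il}Le^{(l)}+O(\varepsilon\Delta t).\label{stage}
\end{equation}
This implies $\|e^{(i)}\|_E\le C\varepsilon\le Ch^{3/2}$, so Lemma \ref{Lnl} applies to all earlier stages. Put
\[
X=\sum_{l<i}a_{il}F_h(\iota Y^{(l)}),\qquad\hat X=\sum_{l<i}a_{il}F(\iota\hat Y^{(l)}).
\]
Lemma \ref{Lnl} and (\ref{trunc}) give $\|X-\hat X\|_w\le C\varepsilon$ and $P(X-\hat X)=\sum_{l<i}a_{il}Le^{(l)}+O(\varepsilon)$.

Since $\Pi\iota={\rm id}$, we have $Y^{(i)}=Y^n+\Delta t\,\mathcal JX$, where
\[
\mathcal J=\int_0^1\Pi'(\iota Y^n+\theta\Delta t\,X)\,d\theta,\qquad
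\Pi'(u,v)=\begin{pmatrix}\Pi_1'(u)&0\\\Pi_2'(u)v&\Pi_2(u)\end{pmatrix}.
\]
Define $\hat{\mathcal J}$ in the same way for the reference stage. The arguments of $\Pi'$ in $\mathcal J$ and $\hat{\mathcal J}$ differ by $O(\varepsilon)$ in the $E$-norm. By (\ref{inverse}), they differ pointwise by $O(h)$ in $u$ and by $O(1)$ in $v$. In particular the stage is defined for small $h$. Subtracting,
\[
e^{(i)}=e^n+\Delta t\big[P(X-\hat X)+(\mathcal J-P)(X-\hat X)+(\mathcal J-\hat{\mathcal J})\hat X\big].
\]
The diagonal blocks of $\mathcal J-P$ are $O(h)$ pointwise, and its lower left block is bounded. So the second term in the bracket has $E$-norm at most $C\|X-\hat X\|_w\le C\varepsilon$. The third term is $O(\varepsilon)$ by the mean value theorem, because $\hat X$ is smooth and the first row of $\Pi'$ depends only on $u$. This proves (\ref{stage}).

\emph{Conclusion.} Solving the triangular system (\ref{stage}) and using (\ref{trunc}), we obtain
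\[
e^{n+1}=\cR(\Delta t\,L(t_n))e^n+O(\varepsilon\Delta t).
\]
By Lemma \ref{Llin},
\[
\|e^{n+1}\|_{(t_{n+1})}\le(1+C\Delta t)\|e^n\|_{(t_n)}+C\Delta t\,h^p .
\]
The discrete Gr\"onwall inequality gives (\ref{conv}) up to step $n+1$, provided that $\|e^l\|_E\le h^{3/2}$ for all $l\le n$. Since $p\ge2$, the right side of (\ref{conv}) is less than $h^{3/2}$ when $c$ and $h_0$ are small. The assumption therefore holds at every step up to time $T$, and Theorem \ref{T1} follows. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{LIGO} B.~P.~Abbott \textit{et al.}, Phys. Rev. Lett. \textbf{116}, 061102 (2016).

\bibitem{Kranc} S.~Husa, I.~Hinder and C.~Lechner, Comput. Phys. Commun. \textbf{174}, 983 (2006).

\bibitem{NRPy} I.~Ruchlin, Z.~B.~Etienne and T.~W.~Baumgarte, Phys. Rev. D \textbf{97}, 064036 (2018).

\bibitem{PWM} A.~J.~Peterson, D.~Willcox and P.~M\"osta, \textit{Code generation for AMReX with applications to numerical relativity}, arXiv:2301.08354.

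\bibitem{BH} S.~Bernuzzi and D.~Hilditch, Phys. Rev. D \textbf{81}, 084003 (2010).

\bibitem{CCZ4} D.~Alic, C.~Bona-Casas, C.~Bona, L.~Rezzolla and C.~Palenzuela, Phys. Rev. D \textbf{85}, 064040 (2012).

\bibitem{CHH} G.~Calabrese, I.~Hinder and S.~Husa, J. Comput. Phys. \textbf{218}, 607 (2006) [arXiv:gr-qc/0503056].

\bibitem{ChH} M.~Chirvasa and S.~Husa, J. Comput. Phys. \textbf{229}, 2675 (2010) [arXiv:0812.3752; equation numbers refer to this version].

\bibitem{WHS} H.~Witek, D.~Hilditch and U.~Sperhake, Phys. Rev. D \textbf{83}, 104041 (2011) [arXiv:1011.4407].

\bibitem{CH} Z.~Cao and D.~Hilditch, Phys. Rev. D \textbf{85}, 124032 (2012) [arXiv:1111.2177].

\bibitem{Yao} S.~Yao, \textit{Strong hyperbolicity of puncture-gauge formulations of gravitational theories with second order equations of motion}, arXiv:2611.32853.

\bibitem{DR} M.~Dwivedi and A.~Rupp, \textit{A convergent hybridizable discontinuous Galerkin method for Einstein--scalar equations}, arXiv:2604.04613.

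\bibitem{Kreiss} H.-O.~Kreiss, Comm. Pure Appl. Math. \textbf{17}, 335 (1964).

\bibitem{LN} P.~D.~Lax and L.~Nirenberg, Comm. Pure Appl. Math. \textbf{19}, 473 (1966).

\bibitem{YN} M.~Yamaguti and T.~Nogi, Publ. RIMS Kyoto Univ. Ser. A \textbf{3}, 151 (1967).

\bibitem{Vai} R.~Vaillancourt, Publ. RIMS Kyoto Univ. \textbf{5}, 113 (1969); Comm. Pure Appl. Math. \textbf{23}, 151 (1970).

\bibitem{Mich} D.~Michelson, Math. Comp. \textbf{40}, 1 (1983).

\bibitem{Strang} G.~Strang, Numer. Math. \textbf{6}, 37 (1964).

\bibitem{Tom} K.~Tomoeda, Hiroshima Math. J. \textbf{11}, 465 (1981).

\bibitem{GRACE} C.~Musolino \textit{et al.}, \textit{GRACE: An open-source framework for GPU-accelerated numerical relativity}, arXiv:2607.09854.

\bibitem{BAM} S.~Husa, J.~A.~Gonz\'alez, M.~Hannam, B.~Br\"ugmann and U.~Sperhake, Class. Quant. Grav. \textbf{25}, 105006 (2008).

\bibitem{GKO} B.~Gustafsson, H.-O.~Kreiss and J.~Oliger, \textit{Time Dependent Problems and Difference Methods} (Wiley, New York, 1995).

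\end{thebibliography}
\end{document}
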